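\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\enorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}

\title{Robust preconditioners for Nitsche-XFEM discretizations of interface problems in any dimension and of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
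Lehrenfeld and Reusken constructed an optimal preconditioner for the unstabilized Nitsche-XFEM method. Their proof covers linear elements in two dimensions, with constants that depend on the diffusion contrast and on the penalty parameter. We construct an additive subspace preconditioner whose condition number is bounded independently of the mesh size, the interface position, the polynomial degree, the contrast and the penalty. The result holds in every dimension, for Lipschitz interfaces and shape regular meshes. The preconditioner includes a direct solve for the interface unknowns. For fixed degree and uniformly refined meshes in two or three dimensions its total cost is linear. We also prove that the original splitting is stable in every dimension and for every degree, and we find its sharp dependence on the contrast. Finally we give conditions under which the interface solve can be replaced by diagonal scaling or by vertex patches, and we show by two examples that this is not possible in general.
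\end{abstract}

\section{Introduction}
Consider a bounded Lipschitz polytope $\Omega\subset\mathbb R^d$, $d\ge2$, and an inclusion $\Omega_1$ with $\overline{\Omega_1}\subset\Omega$. We assume that $\Omega_1$ and $\Omega_2:=\Omega\setminus\overline{\Omega_1}$ are connected and that their boundaries are locally Lipschitz graphs. With $\Gamma:=\partial\Omega_1$, the model problem is
\begin{equation}\label{model}
\begin{aligned}
-\operatorname{div}(\alpha\nabla u)&=f &&\text{in }\Omega_1\cup\Omega_2,\\
\jump{\alpha\nabla u\cdot\bn}=\jump{u}&=0&&\text{on }\Gamma,\\
u&=0&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
The normal $\bn$ points into $\Omega_2$, $\jump{u}=u|_{\Omega_1}-u|_{\Omega_2}$, and $\alpha$ equals a constant $\alpha_i>0$ on $\Omega_i$. We also label the subdomains by $+$ and $-$, in such a way that $\alpha_+\ge\alpha_-$. A Henry condition $\jump{\beta u}=0$ can be reduced to \eqref{model} by rescaling, see \cite[Section 2]{LR}.

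The Nitsche-XFEM method of Hansbo and Hansbo \cite{HH} discretizes \eqref{model} on a mesh that ignores $\Gamma$. Small cuts can make its stiffness matrix arbitrarily ill-conditioned. Lehrenfeld and Reusken \cite{LR} proved that the splitting of the XFEM space into the standard finite element space and two enrichment spaces is nevertheless uniformly stable, and derived an optimal preconditioner from it. Their proof is for $d=2$, linear elements and meshes that are quasi-uniform along $\Gamma$. They expected the result to hold for $d=3$. They also observed that their preconditioner deteriorates with the contrast $\alpha_+/\alpha_-$ and with the penalty parameter.

Gross and Reusken \cite{GR} later treated $d=2,3$, any fixed degree and shape regular meshes, but for a method with an added ghost penalty. The ghost penalty is essential in their proof, and the dependence on contrast, penalty and degree is not addressed. Solvers that are robust with respect to the contrast in experiments are given in \cite{LGR,ADSS}. The multigrid method in \cite{LGR} uses a global solve for the interface unknowns, a device that we adopt. Recent work on multigrid for stabilized methods is reviewed in \cite{BM}. For unstabilized methods of higher order, local Schwarz blocks are used in practice \cite{dP}, but established rules for choosing the blocks can fail \cite{VMAV}. For Nitsche's method on \emph{fitted} tetrahedral meshes, Li and Zheng \cite{LZ} prove bounds that are uniform in mesh size, degree and contrast.

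We treat unfitted meshes without stabilization. Our main result (Theorems \ref{thmrobust} and \ref{thmprec}) is a preconditioner with a condition number bound that is \emph{independent of the mesh size, the cut, the degree $k$, the contrast and the penalty}, for every $d\ge2$. It consists of two preconditioners for the Laplacian with linear elements, a correction of rank at most one, vertex patch solves away from $\Gamma$, and one solve along $\Gamma$. The same analysis shows that the splitting of \cite{LR} is stable for all $d$ and $k$ (Theorem \ref{thmLR}), which settles the case $d=3$ left open there.

We then ask when local corrections suffice along $\Gamma$ (Theorem \ref{thmlocal}). If $\Gamma$ is planar in each element, \emph{diagonal scaling in the Bernstein basis} suffices for every fixed $k$, and with a suitable penalty it is again robust with respect to the contrast. For curved $C^1$ interfaces, vertex patches give bounds that are uniform in the mesh size and the cut. Vertex patches are not robust for large penalties, nor for general Lipschitz interfaces when $d=3$ and $k=2$.

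Section \ref{secdisc} describes the discretization. The splittings are analyzed in section \ref{secsplit} and the preconditioner in section \ref{secprec}. Section \ref{seclocal} deals with local corrections, and section \ref{secex} contains the lower bounds.

\section{The unstabilized Nitsche-XFEM discretization}\label{secdisc}
Let $\T_h$ be a conforming, shape regular triangulation of $\Omega$ into closed simplices. We write $h$ for the function that equals $h_T=\operatorname{diam}T$ on $T$. The set of all vertices is $\V$. For $z\in\V$ let $\phi_z$ be the piecewise linear hat function, $\omega_z$ its closed support, and $h_z=\max_{T\ni z}h_T$. An element is \emph{cut} if $\Gamma_T:=\Gamma\cap\operatorname{int}T$ is not empty. We put
\[
T_i:=T\cap\Omega_i,\qquad \V_\Gamma:=\{z\in\V\mid \omega_z\cap\Gamma\neq\emptyset\}.
\]
We assume that $\V_\Gamma$ contains no vertex on $\partial\Omega$ and that each $\Gamma\cap\partial T$ has surface measure zero. The mesh need not be quasi-uniform, and $T_i$ need not contain a vertex.

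Let $V_h\subset H_0^1(\Omega)$ be the space of continuous piecewise polynomials of degree at most $k$, where $k\ge1$. With $\one_i$ the indicator function of $\Omega_i$, the XFEM space is
\[
\s:=\{v_1\one_1+v_2\one_2\mid v_1,v_2\in V_h\}.
\]
Gradients are taken piecewise. The $L^2(G)$ norm is $\|\cdot\|_G$, and we omit $G=\Omega$. On each cut element choose a penalty $\mu=\mu_T$ and weights $\kappa_i\ge0$ with $\kappa_1+\kappa_2=1$, and let $\av{w}=\kappa_1w|_{\Omega_1}+\kappa_2w|_{\Omega_2}$. The discrete solution $u\in\s$ satisfies $a_h(u,v)=(f,v)$ for all $v\in\s$, where
\[
a_h(u,v):=(\alpha\nabla u,\nabla v)-(\av{\alpha\nabla u\cdot\bn},\jump v)_\Gamma-(\av{\alpha\nabla v\cdot\bn},\jump u)_\Gamma+(\mu\jump u,\jump v)_\Gamma .
\]
We only require the penalty to be large enough: on every cut element,
\begin{equation}\label{adm}
\mu_T\ge\frac{\alpha_-}{h_T},\qquad
\|\av{\alpha\nabla v\cdot\bn}\|_{\Gamma_T}^2\le\frac{\mu_T}{4}\|\alpha^{1/2}\nabla v\|_T^2\quad\text{for all }v\in\s .
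\end{equation}
By the Cauchy--Schwarz inequality, $\|v\|_h^2:=a_h(v,v)$ then satisfies
\begin{equation}\label{normeq}
\tfrac12\enorm v^2\le\|v\|_h^2\le\tfrac32\enorm v^2,\qquad
\enorm v^2:=\|\alpha^{1/2}\nabla v\|^2+\|\mu^{1/2}\jump v\|_\Gamma^2 .
\end{equation}
The analysis uses only \eqref{normeq} and the lower bound on $\mu_T$, and other fixed constants in these inequalities would serve as well. In particular it covers the setting of \cite{LR}. We set
\[
\lambda:=\max_{T\text{ cut}}h_T\mu_T\ \ge\alpha_- .
\]

Constants hidden in $\lesssim$ and $\sim$ depend only on $d$, the shape regularity, $\delta_0:=\dist(\Gamma,\partial\Omega)$, and the size and Lipschitz character of $\Omega,\Omega_1,\Omega_2$. They are \emph{independent of the mesh size, the cut, $k$, $\alpha$ and $\mu$}. Constants in $\lesssim_k$ may in addition depend on $k$. We use the following standard properties of Lipschitz domains, cf.~\cite[Chapter 1]{Gris}.
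\begin{itemize}
\item[(G1)] For $0<t\le\operatorname{diam}\Omega$ we have $|B(x,t)\cap\Omega_i|\sim t^d$ if $x\in\overline{\Omega_i}$, and $|B(x,t)\cap\Gamma|\sim t^{d-1}$ if $x\in\Gamma$. The Lipschitz constant of $\phi_z$ on $\overline\Omega$ is $\lesssim h_z^{-1}$.
\item[(G2)] $\|v\|_\Gamma^2\lesssim\|v\|_{\Omega_i}\|v\|_{H^1(\Omega_i)}$ for $v\in H^1(\Omega_i)$.
\item[(G3)] Each $v\in H^1(\Omega_i)$, vanishing on $\partial\Omega$ if $i=2$, has an extension $g\in H_0^1(\Omega)$ with $\|\nabla g\|\lesssim\|v\|_{H^1(\Omega_i)}$.
\item[(G4)] The Poincar\'e and Friedrichs inequalities hold on $\Omega_i$, and so does Hardy's inequality $\|v/\dist(\cdot,\partial\Omega_i)\|_{\Omega_i}\lesssim\|\nabla v\|_{\Omega_i}$ for $v\in H_0^1(\Omega_i)$.
\end{itemize}
We also need a Remez inequality. If $K\subset\mathbb R^m$ is a convex body, $G\subset K$ is measurable with $|G|\ge\theta|K|$, $\theta>0$, and $p$ is in the space $P_k$ of polynomials of degree at most $k$, then
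\begin{equation}\label{remez}
\|p\|_{L^\infty(K)}^2\le c(m,k,\theta)\,|K|^{-1}\|p\|_G^2 .
\end{equation}
This follows by applying the maximum norm inequality of \cite{BG} to the set $\{x\in G\mid p(x)^2\le2\|p\|_G^2/|G|\}$, which has measure at least $|G|/2$.

\begin{remark}\label{rempen}
The following choices satisfy \eqref{adm}.

(i) The method of \cite{HH}: $k=1$, $\kappa_i=|T_i|/|T|$ and $\mu_T=\lambda/h_T$ with $\lambda\ge c\,\alpha_+$. Here one uses $|\Gamma_T|\lesssim h_T^{d-1}$ and the fact that $\nabla v$ is constant on $T_i$.

(ii) Any $k$, with $\kappa_i=1$ on the part of larger volume and $\mu_T=\lambda/h_T$, $\lambda\ge c(k)\alpha_+$. This follows from \eqref{remez}.

(iii) We say that the \emph{cuts are planar} if, for each cut $T$, $\Gamma_T$ is the intersection of $\operatorname{int}T$ with a hyperplane. This is the case for the zero level of a piecewise linear function. Let $H_{T,i}$ be the height of $T_i$ over this hyperplane. Then $T_i$ contains a cone with base $\Gamma_T$ and height $H_{T,i}$, so that
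\begin{equation}\label{heights}
H_{T,i}|\Gamma_T|\le d\,|T_i|,\qquad H_{T,1}+H_{T,2}\sim h_T .
\end{equation}
An inverse estimate along the rays of the cone gives $\|p\|_{\Gamma_T}^2\lesssim_kH_{T,i}^{-1}\|p\|_{T_i}^2$ on $P_k$. Hence we may take
\begin{equation}\label{harm}
\mu_T=\sigma\min_{i=1,2}\frac{\alpha_i}{H_{T,i}},\qquad\sigma\ge c(k)\ge1,
\end{equation}
with $\kappa_i=1$ for an index attaining the minimum. This is a variant of the coefficient-weighted methods in \cite{AHD,BBDL}.
\end{remark}

\section{Stable subspace splittings}\label{secsplit}
We first remove continuous piecewise linear parts from $u\in\s$, in such a way that the remainder is controlled in the scaled norm
\[
N_G(v)^2:=\|h^{-1}v\|_G^2+\|\nabla v\|_G^2 .
\]
The remainder is then localized. The second estimate in the next lemma is an $H^1$ version of a finite element estimate in \cite[Section 4]{GR}.

\begin{lemma}\label{lemtrace}
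For $v\in H^1(\Omega_i)$ and $g\in H^1(\Omega)$ we have
\begin{align}
\|h^{-1/2}v\|_\Gamma&\lesssim N_{\Omega_i}(v),\label{trace}\\
\sum_{z\in\V_\Gamma}h_z^{-2}\|g\|_{\omega_z}^2&\lesssim\|\nabla g\|^2+\|h^{-1/2}g\|_\Gamma^2.\label{strip}
\end{align}
\end{lemma}
\begin{proof}
Property (G2), applied to $\phi_zv$, gives
\begin{equation}\label{loctrace}
h_z^{-1}\|\phi_zv\|_\Gamma^2\lesssim N_{\omega_z\cap\Omega_i}(v)^2 .
\end{equation}
Since $v^2\le(d+1)\sum_z(\phi_zv)^2$, summation yields \eqref{trace}.

For $z\in\V_\Gamma$ choose $T\ni z$, a point $x\in T\cap\Gamma$, and a vertex $y$ of $T$ with $\phi_y(x)\ge1/(d+1)$. By (G1), $\|\phi_y\|_\Gamma^2\gtrsim h_z^{d-1}$. Let $m$ be the mean of $g$ on $T$ and $\omega=\omega_z\cup\omega_y$. The Poincar\'e inequality on the two vertex patches gives $N_\omega(g-m)\lesssim\|\nabla g\|_\omega$. With \eqref{loctrace} for $g-m$ we obtain
\[
h_z^{d-2}m^2\lesssim h_z^{-1}\|\phi_ym\|_\Gamma^2\lesssim h_z^{-1}\|g\|_{\Gamma\cap\omega}^2+\|\nabla g\|_\omega^2 .
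\]
Thus $h_z^{-2}\|g\|_{\omega_z}^2$ obeys the same bound. The sets $\omega$ have bounded overlap, and \eqref{strip} follows.
\end{proof}

A consequence of \eqref{trace} and \eqref{normeq} is
\begin{equation}\label{oneside}
\|w\|_h^2\lesssim(\alpha_i+\lambda)N_{\Omega_i}(w)^2\qquad\text{for }w\in\s\text{ with }w=w\one_i .
\end{equation}

We use two spaces of continuous piecewise linears:
\[
U_+:=\spann\{\phi_z\mid z\notin\partial\Omega\},\qquad
U_-:=\spann\{\phi_z\mid z\notin\partial\Omega,\ \omega_z\cap\overline{\Omega_+}=\emptyset\}.
\]
Note that $U_+$ is the standard space on all of $\Omega$. One more function $\chi\in U_+$ takes care of a floating inclusion. If $\Omega_+=\Omega_2$, let $\chi=0$. If $\Omega_+=\Omega_1$, let $\chi(z)=1$ for $z\in\V_\Gamma$ and $\chi(z)=\max\{0,1-\dist(z,\Omega_1)/\delta_0\}$ at the other vertices. In this case $\chi=1$ on every element meeting $\Omega_1$, and the nodal values differ by at most $h_z/\delta_0$ from those of a $\delta_0^{-1}$-Lipschitz function. In both cases, therefore,
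\begin{equation}\label{chi}
\|\nabla\chi\|\lesssim1,\qquad\|\chi\|_h^2\lesssim\alpha_- .
\end{equation}
The next lemma starts by extending $u$ from the subdomain with the larger coefficient. This is a familiar idea for conforming methods, see e.g.~\cite{KW}.

\begin{lemma}\label{lemdec}
Every $u\in\s$ can be written as $u=v_++v_-+c\chi+r$ with $v_\pm\in U_\pm$, $c\in\mathbb R$, $r\in\s$ and
\begin{equation}\label{dec}
\alpha_+\|\nabla v_+\|^2+\alpha_-\|\nabla v_-\|^2+\alpha_-c^2+\sum_{i=1}^2\alpha_iN_{\Omega_i}(r)^2\lesssim\|u\|_h^2 .
\end{equation}
\end{lemma}
\begin{proof}
We use the Friedrichs inequality on $\Omega_2$, the trace inequality, and $\|u\|_{\Omega_1}\lesssim\|\nabla u\|_{\Omega_1}+\|u|_{\Omega_1}\|_\Gamma$. Together with $\mu\ge\alpha_-/h$ they give
\begin{equation}\label{fried}
\alpha_-\big(\|u\|_{H^1(\Omega_1)}^2+\|u\|_{H^1(\Omega_2)}^2+\|h^{-1/2}\jump u\|_\Gamma^2\big)\lesssim\|u\|_h^2 .
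\end{equation}
Let $\pi_z(g)$ be the mean of $g$ on $\omega_z$ and $\Pi g=\sum_{z\notin\partial\Omega}\pi_z(g)\phi_z$. This Cl\'ement operator \cite{Cl} satisfies $N_\Omega(g-\Pi g)\lesssim\|\nabla g\|$ on $H_0^1(\Omega)$.

\underline{Step 1.} If $\Omega_+=\Omega_1$, let $c$ be the mean of $u$ on $\Omega_1$. Otherwise let $c=0$. Then $\alpha_-c^2\lesssim\|u\|_h^2$ by \eqref{fried}. By (G3) and (G4), $(u-c\chi)|_{\Omega_+}$ has an extension $g_+\in H_0^1(\Omega)$ with $\|\nabla g_+\|\lesssim\|\nabla u\|_{\Omega_+}$. Put $v_+=\Pi g_+$. Any $v_-\in U_-$ vanishes on $\Omega_+$, so there the remainder is $r=g_+-\Pi g_+$. Hence
\begin{equation}\label{step1}
\|\nabla v_+\|+N_{\Omega_+}(r)\lesssim\|\nabla u\|_{\Omega_+}.
\end{equation}

\underline{Step 2.} Let $g_-\in H_0^1(\Omega)$ be the extension of $(u-c\chi-v_+)|_{\Omega_-}$ from (G3). On $\Gamma$ it differs from the trace of $r|_{\Omega_+}$ by $\pm\jump u$. From \eqref{trace} and \eqref{chi}, \eqref{fried}, \eqref{step1} we get
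\begin{equation}\label{step2}
\alpha_-\big(\|\nabla g_-\|^2+\|h^{-1/2}g_-\|_\Gamma^2\big)\lesssim\|u\|_h^2 .
\end{equation}
Let $v_-$ be the sum of those terms of $\Pi g_-$ for which $\phi_z\in U_-$, and let $q$ be the sum of the terms with $z\in\V_\Gamma$. All other terms vanish on $\Omega_-$. Therefore
\[
v_-=\Pi g_--q,\qquad r=g_--\Pi g_-+q\qquad\text{on }\Omega_- .
\]
Moreover $N_\Omega(q)^2\lesssim\sum_{z\in\V_\Gamma}h_z^{-2}\|g_-\|_{\omega_z}^2$. Now \eqref{strip} and \eqref{step2} give the bounds for $v_-$ and for $r$ on $\Omega_-$.
\end{proof}

To localize $r$ we use the Bernstein functions $b_\nu=\prod_z\phi_z^{\nu_z}$. Here $\nu\in\mathbb N_0^{\V}$, $\sum_z\nu_z=k$, and the vertices with $\nu_z>0$ span a subsimplex of the mesh that is not contained in $\partial\Omega$. The $b_\nu$ form a basis of $V_h$, and the nonzero functions $b_\nu\one_i$ form a basis of $\s$. The vertex patch spaces and the interface space are
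\[
S_z:=\spann\{b_\nu\one_i\mid\nu_z>0,\ i=1,2\},\qquad S_\Gamma:=\sum_{z\in\V_\Gamma}S_z .
\]
Decompositions on uncut meshes that are stable uniformly in $k$ are known from \cite{SMPZ,FW}. We use an explicit one, which we can also analyze on cut elements:
\[
M_zv:=\phi_zv+\frac1k\,X_z\cdot\nabla v,\qquad X_z(x):=\phi_z(x)(z-x).
\]

\begin{lemma}\label{lemM}
We have $M_zb_\nu=(\nu_z/k)\,b_\nu$. In particular $M_z\s\subset S_z$, and $\sum_zM_z$ is the identity on $\s$. For $T\in\T_h$, measurable $G\subset T$ and $p\in P_k$,
\begin{align}
N_G(M_zp)&\lesssim N_G(p)+\frac1k\sum_{j=1}^d\|X_z\cdot\nabla\partial_jp\|_G,\label{MG}\\
N_T(M_zp)&\lesssim N_T(p).\label{MT}
\end{align}
\end{lemma}
\begin{proof}
Only elements $T\ni z$ matter. On these, $(z-x)\cdot\nabla\phi_y=\delta_{yz}-\phi_y$. Hence $X_z\cdot\nabla b_\nu=(\nu_z-k\phi_z)b_\nu$, which is the first claim. Estimate \eqref{MG} follows from the product rule, since $|X_z|\le h_T$ and $|\partial_jX_z|\lesssim1$.

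Write $x=z+s(y-z)$, with $0<s<1$ and $y$ in the facet opposite to $z$. Then
\begin{equation}\label{polar}
X_z\cdot\nabla=-s(1-s)\partial_s,\qquad dx=\text{const}\cdot s^{d-1}\,ds\,dy .
\end{equation}
The Jacobi operator $q\mapsto-s^{1-d}(s^d(1-s)q')'$ is symmetric for the weight $s^{d-1}$ on $(0,1)$. It maps $s^n$ to $n(n+d)s^n$ plus a polynomial of lower degree. Thus, for $q$ of degree at most $k$,
\[
\int_0^1s(1-s)\,(q')^2s^{d-1}\,ds\le k(k+d)\int_0^1q^2s^{d-1}\,ds .
\]
By \eqref{polar}, $\|X_z\cdot\nabla\partial_jp\|_T^2\le k(k+d)\|\partial_jp\|_T^2$. Inserting this in \eqref{MG} proves \eqref{MT}.
\end{proof}

We consider three families of subspaces, each of which spans $\s$:
\[
\F_\Gamma:=\{S_\Gamma\}\cup\{S_z\mid z\notin\V_\Gamma\},\qquad
\F_V:=\{S_z\mid z\in\V\},\qquad
\F_J:=\{\spann\{b_\nu\one_i\}\}_{\nu,i}.
\]
For such a family $\F$ let
\[
\|u\|_\F^2:=\min\Big\{\alpha_+\|\nabla v_+\|^2+\alpha_-\|\nabla v_-\|^2+\|c\chi\|_h^2+\sum_{W\in\F}\|w_W\|_h^2\Big\},
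\]
where the minimum is over all decompositions $u=v_++v_-+c\chi+\sum_Ww_W$ with $v_\pm\in U_\pm$ and $w_W\in W$. We have $\|v_\pm\|_h^2\le\alpha_\pm\|\nabla v_\pm\|^2$. Also, $\enorm\cdot^2$ is a sum of element contributions, and on each element at most $d+1$ spaces of $\F_\Gamma$ or $\F_V$, and at most $2\dim P_k$ spaces of $\F_J$, are nonzero. Hence
\begin{equation}\label{upper}
\|u\|_h\lesssim\|u\|_{\F_\Gamma},\qquad\|u\|_h\lesssim\|u\|_{\F_V},\qquad\|u\|_h\lesssim_k\|u\|_{\F_J}.
\end{equation}
We can now prove the main result.

\begin{theorem}\label{thmrobust}
Let $d\ge2$ and $k\ge1$. Then
\[
\|u\|_{\F_\Gamma}\sim\|u\|_h\qquad\text{for all }u\in\s,
\]
with constants independent of the mesh size, the cut, $k$, $\alpha_1$, $\alpha_2$ and $\mu$.
\end{theorem}
\begin{proof}
One direction is \eqref{upper}. For the other, decompose $u$ by Lemma \ref{lemdec}. By \eqref{chi} and \eqref{dec}, the terms with $v_+$, $v_-$ and $c\chi$ are bounded as required. The triangle inequality then gives $\|r\|_h\lesssim\|u\|_h$.

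For $z\notin\V_\Gamma$ put $w_z=M_zr\in S_z$. The patch $\omega_z$ does not meet $\Gamma$, so \eqref{MT} and \eqref{dec} yield
\[
\sum_{z\notin\V_\Gamma}\|w_z\|_h^2=\sum_{z\notin\V_\Gamma}\|\alpha^{1/2}\nabla w_z\|^2\lesssim\sum_i\alpha_iN_{\Omega_i}(r)^2\lesssim\|u\|_h^2 .
\]
The function $w_\Gamma:=r-\sum_{z\notin\V_\Gamma}w_z=\sum_{z\in\V_\Gamma}M_zr$ lies in $S_\Gamma$, and
\[
\|w_\Gamma\|_h^2\le2\|r\|_h^2+2(d+1)\sum_{z\notin\V_\Gamma}\|w_z\|_h^2\lesssim\|u\|_h^2 .\qedhere
\]
\end{proof}

We turn to the splitting of \cite{LR}. The following observation controls nodal values next to arbitrarily small cuts.

\begin{lemma}\label{lemfat}
Let $\tau$ be a subsimplex of the mesh. Suppose that some $x\in\overline{\Omega_i}$ satisfies $\phi_z(x)\ge\theta>0$ for all vertices $z$ of $\tau$. Then there is an element $T\supset\tau$ with
\[
\|p\|_{L^\infty(T)}^2\lesssim_k c(\theta)\,h_T^{-d}\|p\|_{T_i}^2\qquad\text{for all }p\in P_k,
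\]
where $c(\theta)$ depends on $\theta$ and on the same quantities as $\lesssim_k$.
\end{lemma}
\begin{proof}
All these $\phi_z$ are positive on $B(x,t)\cap\Omega$ for some $t\sim\theta h_z$. This set is therefore covered by the elements containing $\tau$, whose number is bounded. By (G1), one of them has $|T_i|\gtrsim\theta^d|T|$. Apply \eqref{remez}.
\end{proof}

Let $x_j$ be the equispaced Lagrange nodes of $V_h$ and $L_j$ the nodal basis. Put $i(j)=1$ if $x_j\in\overline{\Omega_1}$ and $i(j)=2$ otherwise, and define
\[
\W_0:=V_h,\qquad\W_i:=\spann\{L_j\one_i\mid i(j)\ne i\},\quad i=1,2 .
\]
For $k=1$ these are the spaces of \cite{LR}.

\begin{theorem}\label{thmLR}
Let $d\ge2$ and $k\ge1$. Then $\s=\W_0\oplus\W_1\oplus\W_2$, and for $u=u_0+u_1+u_2$ with $u_l\in\W_l$,
\begin{align}
\|u_0\|_h^2+\|u_1+u_2\|_h^2&\lesssim_k\frac{\alpha_+}{\alpha_-}\,\|u\|_h^2,\label{LR2}\\
\|u_0\|_h^2+\|u_1\|_h^2+\|u_2\|_h^2&\lesssim_k\frac{\alpha_++\lambda}{\alpha_-}\,\|u\|_h^2.\label{LR3}
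\end{align}
\end{theorem}
\begin{proof}
Let $Iu=\sum_ju(x_j)L_j$, where $u(x_j)$ is the limit from $\Omega_{i(j)}$. The operator $I$ is the identity on $V_h$ and vanishes on $\W_1+\W_2$, and $(u-Iu)\one_i\in\W_i$. This gives the direct sum, with $u_0=Iu$ and $u_i=(u-Iu)\one_i$.

Write $u=v+r$ with $v=v_++v_-+c\chi$ from Lemma \ref{lemdec}. Then $u_0=v+Ir$ and $u_i=(r-Ir)\one_i$. The nonzero barycentric coordinates of $x_j$ are at least $1/k$. So Lemma \ref{lemfat} applies to $x=x_j$, $i=i(j)$ and the smallest subsimplex containing $x_j$. It gives an element $T\ni x_j$ with $r(x_j)^2\lesssim_kh_T^{-d}\|r\|_T^2$. Summing over $j$ we find $N_\Omega(Ir)\lesssim_k\|h^{-1}r\|$. By \eqref{dec},
\begin{equation}\label{LRN}
\|\nabla u_0\|^2+N_{\Omega_1}(u_1)^2+N_{\Omega_2}(u_2)^2\lesssim_k\alpha_-^{-1}\|u\|_h^2 .
\end{equation}
Since $\|u_0\|_h^2\le\alpha_+\|\nabla u_0\|^2$ and $u_1+u_2=u-u_0$, this proves \eqref{LR2}. With \eqref{oneside} it proves \eqref{LR3}.
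\end{proof}

Both factors are sharp, see section \ref{expen}.

\section{A robust preconditioner based on subspace corrections}\label{secprec}
For a subspace $W\subset\s$ let $Q_W$ be the $L^2$-projection onto $W$, and define $A_W:W\to W$ by $(A_Wu,v)=a_h(u,v)$. We write $A=A_\s$ and $Q_\pm=Q_{U_\pm}$. Let $B_\pm:U_\pm\to U_\pm$ be symmetric preconditioners for the \emph{Laplacian}:
\begin{equation}\label{spectral}
\gamma\,(B_\pm v,v)\le\|\nabla v\|^2\le\rho\,(B_\pm v,v)\quad\text{for }v\in U_\pm,\qquad0<\gamma\le1\le\rho .
\end{equation}
For each of the three families $\F$ we define, omitting zero spaces,
\begin{equation}\label{prec}
C_\F:=\frac1{\alpha_+}B_+^{-1}Q_++\frac1{\alpha_-}B_-^{-1}Q_-+A_{\mathbb R\chi}^{-1}Q_{\mathbb R\chi}+\sum_{W\in\F}A_W^{-1}Q_W .
\end{equation}

\begin{theorem}\label{thmprec}
There is a constant $K$, independent of the mesh size, the cut, $k$, $\alpha_1$, $\alpha_2$ and $\mu$, such that the spectrum of $C_{\F_\Gamma}A$ lies in $[\gamma/K,\,K\rho]$.
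\end{theorem}
\begin{proof}
We use the additive Schwarz identity, see \cite[Chapter 2]{TW}. If subspaces $W_l$ span a space, the operators $B_l:W_l\to W_l$ are symmetric positive definite, and $C=\sum_lB_l^{-1}Q_{W_l}$, then
\begin{equation}\label{schwarz}
(C^{-1}u,u)=\min\Big\{\sum_l(B_lw_l,w_l)\ \Big|\ u=\sum_lw_l,\ w_l\in W_l\Big\}.
\end{equation}
With \eqref{spectral} this gives, for each family $\F$,
\begin{equation}\label{CF}
\rho^{-1}\|u\|_\F^2\le(C_\F^{-1}u,u)\le\gamma^{-1}\|u\|_\F^2 .
\end{equation}
The claim follows from Theorem \ref{thmrobust}.
\end{proof}

We now give a concrete choice of $B_\pm$. Suppose that $\T_0,\dots,\T_L=\T_h$ are nested, uniformly shape regular and quasi-uniform, with mesh sizes $h_l\sim2^{-l}$. Define $U_{\pm,l}$ on $\T_l$ in the same way as $U_\pm$. Both sequences of spaces are nested. With $\phi_{l,z}$ the hat functions of level $l$, the BPX preconditioners \cite{BPX} are
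\begin{equation}\label{bpx}
B_\pm^{-1}v:=\sum_{l=0}^Lh_l^{2-d}\sum_{\phi_{l,z}\in U_{\pm,l}}(v,\phi_{l,z})\,\phi_{l,z}.
\end{equation}
The coarse meshes need not resolve $\Gamma$. Truncated hierarchies such as $U_{-,l}$ were analyzed by Kornhuber and Yserentant \cite{KY}. We include a short proof for our setting.

\begin{lemma}\label{lembpx}
The operators \eqref{bpx} satisfy \eqref{spectral} with $\gamma\sim\rho\sim1$, where the constants may also depend on those of the mesh hierarchy.
\end{lemma}
\begin{proof}
By \eqref{schwarz} and the $L^2$-stability of nodal bases,
\[
(B_\pm v,v)\sim\min\Big\{\sum_lh_l^{-2}\|v_l\|^2\ \Big|\ v=\sum_lv_l,\ v_l\in U_{\pm,l}\Big\}.
\]
For the sign $+$, this minimum is equivalent to $\|\nabla v\|^2$ uniformly in $L$, by the classical multilevel norm equivalence \cite{Os}. Since $U_{-,l}\subset U_{+,l}$, we also get $\|\nabla v\|^2\lesssim(B_-v,v)$ on $U_-$.

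Conversely, let $v\in U_-$. Write $v=\sum v_l$ with $v_l\in U_{+,l}$ and $\sum h_l^{-2}\|v_l\|^2\lesssim\|\nabla v\|^2$. The partial sums $s_l=v_0+\dots+v_l$ satisfy $h_l^{-1}\|v-s_l\|\lesssim\sum_{m>l}2^{l-m}h_m^{-1}\|v_m\|$. By Young's inequality for convolutions,
\[
\sum_lh_l^{-2}\|v-s_l\|^2\lesssim\|\nabla v\|^2 .
\]
Let $t_l\in U_{-,l}$ be obtained from $s_l$ by deleting the hat functions that are not in $U_{-,l}$. These are supported in $D_l=\{x\in\overline\Omega\mid\dist(x,\Omega_+)\le2h_l\}$. Thus $\|s_l-t_l\|\lesssim\|s_l\|_{D_l}$, and
\[
\|v-t_l\|\lesssim\|v-s_l\|+\|v\|_{D_l}.
\]
We have $v=0$ on $\Omega_+$ and $v|_{\Omega_-}\in H_0^1(\Omega_-)$. Summing a geometric series and using Hardy's inequality gives
\[
\sum_lh_l^{-2}\|v\|_{D_l}^2\lesssim\|v/\dist(\cdot,\partial\Omega_-)\|_{\Omega_-}^2\lesssim\|\nabla v\|^2 .
\]
Finally $t_L=v$ and $\|t_0\|\lesssim\|v_0\|$. The decomposition $v=t_0+\sum_{l\ge1}(t_l-t_{l-1})$ therefore shows that $(B_-v,v)\lesssim\|\nabla v\|^2$.
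\end{proof}

With this choice, Theorem \ref{thmprec} gives $\kappa(C_{\F_\Gamma}A)\lesssim1$.

\begin{remark}[Cost]\label{remcost}
Fix $k$, let $d\in\{2,3\}$, and use \eqref{bpx}. Put $h=h_L$, so that $\dim\s$ is of order $h^{-d}$. All terms of $C_{\F_\Gamma}$ other than the solve on $S_\Gamma$ cost $O(h^{-d})$ arithmetic operations. We show that nested dissection gives the same bound for factorizing and solving on $S_\Gamma$.

Attach each unknown of $S_\Gamma$ to an adjacent vertex in $\V_\Gamma$. By (G1), a box of diameter $R\gtrsim h$ contains $O((R/h)^{d-1})$ unknowns. Starting from a cube around $\Omega$, split each box by a separating slab of width $\sim h$ across the middle third of its longest side, until $R\sim h$. By the pigeonhole principle the slab can be chosen to contain $O((R/h)^{d-2})$ unknowns. For each dyadic $R$, the boxes of diameter $\sim R$ have bounded aspect ratio and bounded overlap, and $O(R^{1-d})$ of them contain unknowns.

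Eliminating the slab of a box of diameter $\sim t$ costs $O((t/h)^{d-2}n^2)$. Here $n$ counts the unknowns in this slab and in the adjacent parts of the at most $2d$ larger slabs that bound the box. The sum of $n^2$ over the boxes of diameter $\sim t$ is bounded by a multiple of the sum of the squared sizes of all slabs with $R\gtrsim t$. The total cost is thus of order at most
\[
\sum_{t}(t/h)^{d-2}\sum_{R\gtrsim t}R^{1-d}(R/h)^{2d-4},
\]
with dyadic $t,R$ between $h$ and $\operatorname{diam}\Omega$. This is $O(h^{-1})$ for $d=2$. For $d=3$ it is $O\big(h^{-3}\sum_tt(1+|\log t|)\big)=O(h^{-3})$.
\end{remark}

\begin{remark}
Let $k=1$. The last term in \eqref{MG} then vanishes, and for $u_i\in\W_i$ the functions $M_zu_i$ are multiples of single xfem basis functions. From \eqref{oneside} and \eqref{LRN} we get
\[
\|u_0\|_h^2+\sum_{i=1}^2\sum_z\|M_zu_i\|_h^2\lesssim\frac{\alpha_++\lambda}{\alpha_-}\|u\|_h^2 .
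\]
By \eqref{schwarz} and finite overlap, the preconditioner of \cite{LR} (multigrid on $V_h$, Jacobi on $\W_1\oplus\W_2$) is therefore optimal in every dimension, for fixed $\alpha$ and $\lambda$. On quasi-uniform meshes we also have $\sum_z\|M_zu_0\|_h^2\lesssim\alpha_+h^{-2}\|\nabla u_0\|^2$. So the $O(h^{-2})$ bound of \cite{LR} for the diagonally scaled matrix holds in every dimension as well.
\end{remark}

\section{Local corrections at the interface}\label{seclocal}
The preconditioner $C_{\F_V}$ uses vertex patches everywhere, and $C_{\F_J}$ uses diagonal scaling in the basis $b_\nu\one_i$. By \eqref{upper} and \eqref{CF}, an estimate $\|u\|_\F^2\le K\|u\|_h^2$ implies $\kappa(C_\F A)\lesssim_kK\rho/\gamma$.

We call $\Gamma$ \emph{$\varepsilon$-flat} on $\T_h$ if for every $z\in\V_\Gamma$ there are Cartesian coordinates $x=(x',x_d)$ and an $\varepsilon$-Lipschitz function $\psi$ such that $\Omega_1$ coincides with $\{x_d<\psi(x')\}$ in the open ball $B(z,2h_z)$. For any $\varepsilon>0$, a $C^1$ interface is $\varepsilon$-flat once the elements meeting it are small enough.

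\begin{theorem}\label{thmlocal}
There is a constant $\varepsilon_0\sim1$ such that the following holds for all $u\in\s$.
\begin{itemize}
\item[(a)] If $k=1$, then $\|u\|_{\F_J}^2\lesssim(\lambda/\alpha_-)\|u\|_h^2$.
\item[(b)] If the cuts are planar and $\mu_T\le\sigma\min_i\alpha_i/H_{T,i}$ on all cut elements, with $\sigma\ge1$, then $\|u\|_{\F_J}^2\lesssim_k\sigma\|u\|_h^2$.
\item[(c)] If $\Gamma$ is $\varepsilon_0$-flat, then $\|u\|_{\F_V}^2\lesssim_k(\lambda/\alpha_-)\|u\|_h^2$.
\end{itemize}
\end{theorem}

In (b) one can always take $\sigma=\lambda/\alpha_-$. For the penalty \eqref{harm} with fixed $\sigma$, part (b) shows that $C_{\F_J}$ with \eqref{bpx} is uniformly effective in the mesh size, the cut and the contrast, although it involves only one-dimensional solves.

The proof rests on the following lemma. We call a vertex $z$ of $T$ \emph{regular in $T$} if almost every open segment from $z$ to the opposite facet meets $\Gamma$ at most once. All vertices of an uncut element are regular, and so are all vertices of an element with a planar cut.

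\begin{lemma}\label{lemreg}
Let $Z$ be a set of vertices that are regular in $T$, and let $\beta\in\{0,\dots,k\}^Z$. For $p\in P_k$, let $p_\beta$ be the sum of the terms with $\nu|_Z=\beta$ in the Bernstein expansion of $p$ on $T$. Then
\[
\|p_\beta\|_{T_i}\lesssim_k\|p\|_{T_i},\qquad N_{T_i}(p_\beta)\lesssim_kN_{T_i}(p),\qquad i=1,2 .
\]
\end{lemma}
\begin{proof}
Take $z\in Z$ and use the coordinates \eqref{polar}. On almost every ray, $T_i$ is, up to finitely many points, an interval $J=(0,t)$ or $J=(t,1)$ with $0\le t\le1$. In both cases $s(1-s)\le|J|$ on $J$. On the upper half $J'$ of $J$, the weight $s^{d-1}$ is at least $2^{1-d}$ times its supremum on $J$. By scaling, $|J|\,\|q'\|_J\lesssim_k\|q\|_{J'}$ for polynomials $q$ of degree at most $k$. Integration over the rays gives
\[
\|X_z\cdot\nabla p\|_{T_i}\lesssim_k\|p\|_{T_i}\qquad\text{for all }p\in P_k .
\]
Hence $M_z$ is uniformly bounded on $P_k$ with respect to $\|\cdot\|_{T_i}$ and, by \eqref{MG}, with respect to $N_{T_i}$. Let $\ell_0,\dots,\ell_k$ be the Lagrange polynomials for the points $0,1/k,\dots,1$. By Lemma \ref{lemM}, $p_\beta=\big(\prod_{z\in Z}\ell_{\beta_z}(M_z)\big)p$, and both bounds follow.
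\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlocal}]
By Lemma \ref{lemdec} it suffices to decompose $r_i:=r\one_i=\sum_\nu r_{i,\nu}$, where $r_{i,\nu}$ is a multiple of $b_\nu\one_i$.

\underline{Part (a).} The terms $r_{i,\nu}$ are the functions $M_zr_i$. Since second derivatives vanish, \eqref{MG} with $G=T_i$ gives
\begin{equation}\label{pieces}
\sum_\nu N_{\Omega_i}(r_{i,\nu})^2\lesssim_kN_{\Omega_i}(r)^2 .
\end{equation}
Now use \eqref{oneside}, the inequality $\alpha_i+\lambda\le2(\lambda/\alpha_-)\alpha_i$, and \eqref{dec}.

\underline{Part (b).} All vertices are regular, so Lemma \ref{lemreg} gives \eqref{pieces} for every $k$. From \eqref{heights} we have $\lambda\lesssim\sigma\alpha_+$. By \eqref{oneside} and \eqref{dec},
\[
\|r_+\|_h^2+\sum_\nu\|r_{+,\nu}\|_h^2\lesssim_k\sigma\|u\|_h^2 .
\]
Since $\jump r=\jump u$, this also gives $\|\mu^{1/2}r_-\|_\Gamma^2\lesssim_k\sigma\|u\|_h^2$, with the trace taken from $\Omega_-$. The gradient terms of the $r_{-,\nu}$ are bounded by \eqref{pieces}. It remains to show, on a cut element $T$ with $p=r|_{T_-}$, that
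\begin{equation}\label{goal}
\mu_T\|r_{-,\nu}\|_{\Gamma_T}^2\lesssim_k\mu_T\|p\|_{\Gamma_T}^2+\sigma\alpha_-N_{T_-}(p)^2 .
\end{equation}
The sets $T_-$ and $\Gamma_T$ are convex, up to null sets. By \eqref{remez} with $G=K=\overline{T_-}$ and Lemma \ref{lemreg}, the left side of \eqref{goal} is $\lesssim_kE:=\mu_T|\Gamma_T|\,\|p\|_{L^\infty(T_-)}^2$. Put $H=H_{T,-}$, so that $\mu_TH\le\sigma\alpha_-$.

If $H\ge H_{T,+}$, then $H\sim h_T$, and \eqref{remez} and \eqref{heights} give
\[
E\lesssim_k\mu_TH^{-1}\|p\|_{T_-}^2\lesssim\sigma\alpha_-h_T^{-2}\|p\|_{T_-}^2 .
\]
If $H<H_{T,+}$, then $H_{T,+}\sim h_T$. The segment from any point of $T_-$ to a highest vertex of $T_+$ then reaches $\overline{\Gamma_T}$ within distance $h_TH/H_{T,+}\lesssim H$. Thus $\|p\|_{L^\infty(T_-)}\lesssim\|p\|_{L^\infty(\Gamma_T)}+H\|\nabla p\|_{L^\infty(T_-)}$. We apply \eqref{remez} on $\Gamma_T$ and on $T_-$ and use \eqref{heights} to get
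\[
E\lesssim_k\mu_T\|p\|_{\Gamma_T}^2+\mu_TH\|\nabla p\|_{T_-}^2 .
\]
In both cases \eqref{goal} follows.

\underline{Part (c).} Let $\eta\sim1$ be a sufficiently small constant, put $\varepsilon_0=\eta/2$, and define
\[
Z:=\{y\in\V\mid\dist(y,\Gamma)>\eta h_y\}.
\]
By (G1), all vertices outside $Z$ belong to $\V_\Gamma$. For $z\in\V_\Gamma$ let $\varphi(x)=x_d-\psi(x')$ in the coordinates belonging to $z$. If $y$ is a vertex of an element containing $z$, the closed ball of radius $\eta h_y$ about $y$ lies in $B(z,2h_z)$. Consequently,
\begin{equation}\label{farnear}
|\varphi(y)|>\eta h_y\ \text{ if }y\in Z,\qquad|\varphi(y)|\le2\eta h_y\ \text{ if }y\notin Z .
\end{equation}

First, every $y\in Z$ is regular in every $T\ni y$. Suppose that a segment in $T$ starting at $y$ contains two points of $\Gamma$. Then $y\in\V_\Gamma$, and the direction $e$ of the segment satisfies $|e_d|\le\varepsilon_0|e'|$. Comparing $y$ with one of these points gives $|\varphi(y)|\le2\varepsilon_0h_T\le\eta h_y$, contrary to \eqref{farnear}.

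Second, let $\tau$ be a subsimplex with no vertex in $Z$, and use the coordinates of one of its vertices $z$. By \eqref{farnear} and flatness, the barycenter $m$ of $\tau$ satisfies $|\varphi(m)|\lesssim\eta h_z$. For small $\eta$, the point $x=(m',\psi(m'))$ lies on $\Gamma$ and satisfies $\phi_y(x)\ge1/(2d+2)$ for all vertices $y$ of $\tau$. Lemma \ref{lemfat} thus applies to $\tau$, for both values of $i$.

Now group the terms of $r_i$. For each nonzero $\beta\in\mathbb N_0^Z$, the sum $r_{i,\beta}$ of the terms with $\nu|_Z=\beta$ lies in $S_y$ for any $y$ with $\beta_y>0$. It vanishes on elements that do not contain all such $y$. On the remaining elements Lemma \ref{lemreg} applies with the set $Z\cap T$. Hence $\sum_\beta N_{\Omega_i}(r_{i,\beta})^2\lesssim_kN_{\Omega_i}(r)^2$.

The terms with $\nu|_Z=0$ are kept separate. For each of them, let $\tau$ be spanned by the support of $\nu$, and let $T$ be the element from Lemma \ref{lemfat}. Bernstein coefficients on $T$ are bounded by a constant times the maximum norm, so $N_{\Omega_i}(r_{i,\nu})^2\lesssim_kh_T^{-2}\|r\|_{T_i}^2$.

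The pieces obtained in this way satisfy the analogue of \eqref{pieces}. Assign each piece to a space $S_y$ as above, or with $\nu_y>0$ for a single term. Each $S_y$ receives $\lesssim_k1$ pieces, and we conclude as in part (a).
\end{proof}

\begin{remark}
Unlike those of Theorem \ref{thmrobust}, the constants in Theorems \ref{thmLR} and \ref{thmlocal} depend on $k$. We do not know whether vertex patches are robust in $k$ for planar cuts.
\end{remark}

\section{Examples}\label{secex}
The first example shows that the factors in Theorem \ref{thmLR} and in Theorem \ref{thmlocal}(a) cannot be improved, even with vertex patches. The second shows that Theorem \ref{thmlocal}(c) fails for general Lipschitz interfaces. The largest eigenvalue of $C_\F A$ is at least $1$, because $C_\F A$ contains $a_h$-orthogonal projections as summands. By \eqref{CF}, lower bounds for $\|u\|_\F^2/\|u\|_h^2$ are therefore also lower bounds for $\rho\,\kappa(C_\F A)$.

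\subsection{Large contrast or penalty}\label{expen}
We use the method of Remark \ref{rempen}(i). In a fixed cube centered at the origin, let $\Gamma=\{x_d=0\}$ with $\Omega_-$ on top. There, let the mesh be the Kuhn triangulation of a cubic grid of width $t$ with grid planes at $x_d=\pm t/2$. Fix a smooth $g(x')\not\equiv0$ with compact support in the cross section of the cube, and put
\[
v=\sum_{|z_d|=t/2}z_d\,g(z')\,\phi_z,\qquad u=v\one_- .
\]
In the layer of cut elements $v$ interpolates $x_dg(x')$, so $|v|\lesssim t^2$ on $\Gamma$. Also $|\nabla v|\lesssim1$, and $v$ is supported in a layer of width $3t$. Hence
\[
\|u\|_h^2\lesssim\alpha_-t+\lambda t^3 .
\]
In the cut layer, the component $u_0=Iu$ interpolates $\frac12(x_d+t/2)g(x')$. Thus $\partial_du_0=g/2+O(t)$ there, and $u_0=tg/4+O(t^2)$ on $\Gamma$. The enrichment component on $\Omega_+$ is $-u_0\one_+$. For small $t$ we obtain
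\[
\|u_0\|_h^2\gtrsim\alpha_+t,\qquad\|u_0\one_+\|_h^2\gtrsim\lambda t .
\]
Letting $t\to0$ shows that \eqref{LR2} and \eqref{LR3} are sharp.

Next let $u=v_0+\sum_zw_z$, with any $v_0\in V_h$ and $w_z=\phi_z(a_z\one_-+a_z'\one_+)\in S_z$. Comparing the polynomials on the two parts of a cut element gives $a_z-a_z'=v(z)$ for the vertices in the cut layer. Therefore
\[
\sum_z\|w_z\|_h^2\gtrsim\lambda t^{d-2}\sum_zv(z)^2\gtrsim\lambda t,
\qquad
\frac{\|u\|_{\F_V}^2}{\|u\|_h^2}\gtrsim\min\Big\{\frac{\lambda}{\alpha_-},\,t^{-2}\Big\}.
\]
The same bound holds for $\F_J$. Since $\lambda\gtrsim\alpha_+$, neither family is robust in the contrast for the original method of \cite{HH}.

\subsection{A rough interface in three dimensions}
Let $d=3$, $k=2$ and $\alpha_1=\alpha_2=1$, and use the method of Remark \ref{rempen}(ii) with fixed $\lambda$. Put
\[
z_0=(0,0,0),\quad z_1=(0,1,0),\quad z_2=(1,0,1),\quad z_3=(-1,0,1).
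\]
Fix a mesh of a large box $\Omega$ that resolves the plane $x_3=0$ and contains the elements $T=[z_0,z_1,z_2,z_3]$, $T'=[z_0,z_1,z_2,(1,0,0)]$ and $T''=[z_0,z_1,z_3,(-1,0,0)]$. For small $s>0$ let $\delta=s^{3/2}$, $Y_1=(s,\frac13,s)$ and $Y_2=(-s,\frac23,s)$. Let $\Omega_1$ be the part of a fixed open cube containing $T$ that lies below the graph of
\[
\psi(x')=\max\{-s,\ s+\delta-2|x'-Y_1'|,\ s+\delta-2|x'-Y_2'|\}.
\]
The cube and the rest of the mesh are chosen so that the assumptions of section \ref{secdisc} hold. The Lipschitz character of $\Omega_1$ is uniform in $s$.

The set $\Omega_1\cap\{x_3>0\}$ consists of two cones of size $\sim s$, one in $T'\cup T$ and one in $T''\cup T$. The part of the $m$-th cone in $T$ lies within distance $O(\delta)$ of $Y_m$. It contains a ball of radius $\sim\delta$ about $\tilde Y_m=Y_m+(0,0,\delta/2)$.

Write $y=\phi_{z_1}$, $\xi=\phi_{z_2}$ and $\zeta=\phi_{z_3}$. These are affine coordinates on $T$, in which $Y_1=(\frac13,s,0)$ and $Y_2=(\frac23,0,s)$. Define
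\[
w=(1-3y)\xi+(3y-2)\zeta+\xi\zeta/s\in V_h,\qquad u=w\one_1 .
\]
The function $w$ vanishes for $x_3\le0$. On $T'$ we have $w=(1-3y)\xi$, so $|\nabla w|\lesssim s$ and $|w|\lesssim s^2$ on $T'\cap\Omega_1$. The same bounds hold on $T''\cap\Omega_1$. On $T$ we have $w(Y_m)=0$ and $|\nabla w(Y_m)|\lesssim s$, and the second derivatives are $O(1/s)$. Thus $|\nabla w|\lesssim s^{1/2}$ and $|w|\lesssim s^2$ on $T_1$. Altogether,
\begin{equation}\label{small}
\|u\|_h^2\lesssim s^3s^2+\delta^3s+s^2s^4\lesssim s^5 .
\end{equation}

For $v\in\s$ let $p$ be the polynomial $v|_{T_1}$, and put
\[
\ell(v)=s\,\partial_\xi\partial_\zeta p,\qquad D(p)=|\nabla p(\tilde Y_1)|+|\nabla p(\tilde Y_2)| .
\]
Then $\ell(u)=1$, and $\ell$ vanishes on $U_+$, which contains $U_-$ and $\chi$. Since $\nabla p$ is affine, averaging over the two balls gives $\delta^3D(p)^2\lesssim\|v\|_h^2$. We claim that
\begin{equation}\label{claim}
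|\ell(v)|\lesssim D(p)\qquad\text{for all }v\in S_z,\ z\in\V .
\end{equation}
If $z\notin T$, then $p=0$. Otherwise $p=\phi_zq$ with $q$ affine. For $z=z_1$ we have $\ell(v)=0$. For $z=z_2$ we have $\ell(v)=s\,\partial_\zeta q$ and $\partial_\zeta p(\tilde Y_1)=\xi(\tilde Y_1)\partial_\zeta q$, where $\xi(\tilde Y_1)\ge s$. The case $z=z_3$ is symmetric.

For $z=z_0$ we show that in the limit $s=0$ the seminorm $D$ is a norm on $\phi_{z_0}P_1$. If $\nabla p$ vanishes at two points of the edge $[z_0,z_1]$, it vanishes on the whole edge. As $p(z_1)=0$, both $p$ and $q$ vanish on the edge. There $\nabla p=\phi_{z_0}\nabla q$, so $q=0$. By continuity, $D(p)$ controls all coefficients of $q$ uniformly for small $s$. This proves \eqref{claim}.

Applying $\ell$ to any decomposition in the definition of $\|u\|_{\F_V}$ now gives $1\lesssim\delta^{-3}\|u\|_{\F_V}^2$. With \eqref{small} we conclude that
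\[
\|u\|_{\F_V}^2\gtrsim s^{9/2}\gtrsim s^{-1/2}\|u\|_h^2 .
\]
Thus $\kappa(C_{\F_V}A)\to\infty$ as $s\to0$, on a fixed mesh and with fixed coefficients and penalty. By Theorem \ref{thmprec}, $\kappa(C_{\F_\Gamma}A)$ stays bounded on the same family of interfaces.

\end{document}
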